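\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TN}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CLT for sums of rank one matrices]
{A Short Proof of the Central Limit Theorem for Linear Eigenvalue
Statistics of Sums of Independent Rank One Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

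\begin{abstract}
Let $M_n=\sum_{\alpha=1}^m\tau_\alpha\y_\alpha\y_\alpha^T$, where the
$\y_\alpha$ are i.i.d.\ \emph{very good} vectors of $\R^n$ (see Definition
\ref{d:very}) and $m/n\to c\in[0,\infty)$. Gu\'edon, Lytova, Pajor and Pastur
\cite{GLPP} proved that the linear eigenvalue statistics of $M_n$ are
asymptotically Gaussian. We give a short self-contained proof. The rank one
terms are added one at a time, and the spectral parameter is moved so that the
resolvent is almost a martingale. The limiting covariance then follows from
the resolvent identity. The argument covers real weights $\tau_\alpha$ with
bounded second, rather than fourth, empirical moments, and test functions of
Sobolev order $s>3/2$, rather than $s>2$ (see Theorem \ref{t:clt}).
\end{abstract}

\maketitle

\section{Introduction: Problem and Main Result}

We study the real symmetric $n\times n$ matrix
\begin{equation}\label{M}
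M_n=\sum_{\alpha=1}^m\tau_\alpha\y_\alpha\y_\alpha^T,
\end{equation}
built from independent copies $\y_1,\dots,\y_m$ of a random vector
$\y\in\R^n$ and from non-random real weights $\tau_\alpha$, which may depend
on $n$. Write $\sigma_m=m^{-1}\sum_\alpha\delta_{\tau_\alpha}$. Throughout the
paper $m,n\to\infty$ and
\begin{equation}\label{reg}
m/n\to c\in[0,\infty),\qquad \sigma_m\to\sigma\ \text{ weakly},\qquad
\sigma(\R)=1.
\end{equation}
By \cite{MP,PP}, there is a unique probability measure $N$ whose Stieltjes
transform $f(z)=\int(\lambda-z)^{-1}N(d\lambda)$ satisfies the
Marchenko--Pastur equation
\begin{equation}\label{MPE}
z=-\frac1{f(z)}+c\int\frac{\tau\,\sigma(d\tau)}{1+\tau f(z)},\qquad \Im z\ne0 .
\end{equation}
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $M_n$, the \emph{linear
eigenvalue statistic} of a test function $\varphi$ is
\[
\NN_n[\varphi]=\sum_{l=1}^n\varphi(\lambda_l).
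\]
Pajor and Pastur \cite{PP} showed that $n^{-1}\NN_n[\varphi]\to\int\varphi\,dN$
in probability for bounded continuous $\varphi$, provided that $\y$ is
isotropic and its quadratic forms concentrate. Our subject is the Central
Limit Theorem (CLT) for $\NN_n^\circ[\varphi]$, where $\xi^\circ=\xi-\E\xi$.

For vectors with independent components the CLT is well understood, see
\cite{BS,LP,NY,Sh}. Dependent components were treated in \cite{GLPP}, and
later, for other models, in \cite{HLLZ,Ly,YZ}. The class of vectors
introduced in \cite{GLPP} is the following. Here $\|A\|$ is the operator norm
and $(\mathbf x,\y)=\sum_jx_jy_j$.

\begin{definition}\label{d:very}
Random vectors $\y=\{y_j\}_{j=1}^n$, $n\ge1$, are \emph{very good} if

(i) the law of $\y$ is invariant under changes of signs of its components,
and $\E y_j^2=n^{-1}$ for all $j$;

(ii) for some $a,b\in\R$ we have, uniformly in $i\ne j$,
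\begin{equation}\label{mom}
\E\{y_i^2y_j^2\}=n^{-2}+an^{-3}+o(n^{-3}),\qquad
\E y_j^4=(3+b)n^{-2}+o(n^{-2});
\end{equation}

(iii) there is a constant $C$ such that every non-random complex matrix $A$
satisfies
\begin{equation}\label{Q4}
\E|(A\y,\y)^\circ|^4\le Cn^{-2}\|A\|^4 .
\end{equation}
\end{definition}

Test functions are taken from the space $H_s$ of real functions with
\[
\|\varphi\|_s^2=\int(1+2|p|)^{2s}|\widehat\varphi(p)|^2dp<\infty,\qquad
\widehat\varphi(p)=\int e^{ip\lambda}\varphi(\lambda)\,d\lambda .
\]
We first state a bound for the variance. It serves only to pass from a dense
set of test functions to all of $H_s$.

\begin{lemma}\label{l:var}
Let $\y$ be very good, and assume \eqref{reg} and
\begin{equation}\label{m2}
\sup_m\int\tau^2\sigma_m(d\tau)<\infty .
\end{equation}
Then for each $s>3/2$ there is $C$, independent of $n$ and $\varphi$, such that
\[
\Var\,\NN_n[\varphi]\le C\|\varphi\|_s^2 .
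\]
\end{lemma}

The main result is as follows.

\begin{theorem}\label{t:clt}
Let $\y$ be very good, assume \eqref{reg} and \eqref{m2}, and let
$\varphi\in H_s$, $s>3/2$. Then $\NN_n^\circ[\varphi]$ converges in
distribution to a centered Gaussian variable with variance
$V[\varphi]=\lim_{\eta\downarrow0}V_\eta[\varphi]$, where
\begin{align}
V_\eta[\varphi]&=\frac1{2\pi^2}\iint
\Re\big[\mathcal C(z_1,\overline{z_2})-\mathcal C(z_1,z_2)\big]
\varphi(\lambda_1)\varphi(\lambda_2)\,d\lambda_1d\lambda_2,\label{V}\\
\mathcal C(z_1,z_2)&=\frac{\partial^2}{\partial z_1\partial z_2}
\Big(2\log\frac{\Delta f}{\Delta z}
-(a+b)f(z_1)f(z_2)\frac{\Delta z}{\Delta f}\Big).\label{C}
\end{align}
Here $z_{1,2}=\lambda_{1,2}+i\eta$, $\Delta z=z_1-z_2$ and
$\Delta f=f(z_1)-f(z_2)$.
\end{theorem}

\begin{remark}
Theorem 1.8 of \cite{GLPP} is the case $s>2$, $\tau_\alpha\ge0$,
$\sup_m\int\tau^4d\sigma_m<\infty$. The fourth moment condition is displayed
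there for the limit $\sigma$. It is used, however, in the uniform form just
given (see the proof of Lemma 3.2 of \cite{GLPP}), and the theorem is restated
in that form in \cite[Theorem 1.5]{Ly}. If no uniform moment bound is assumed,
the CLT still holds when both $\varphi$ and $\lambda\varphi(\lambda)$ belong to
$H_s$, see Proposition \ref{p:free}. The combination of unbounded second
moments with a more slowly decaying $\varphi$ is covered neither by the
argument of \cite{GLPP} nor by ours.
\end{remark}

Let us compare the proof with the earlier ones. Put $G(z)=(M_n-z)^{-1}$. The
proof in \cite{GLPP}, modeled on \cite{Sh}, derives a differential equation
for the characteristic function. It needs expansions to the third order,
bounds of order one for the second and fourth moments of $(\Tr G)^\circ$, and a
separate analysis of $\sum_jG_{jj}(z_1)G_{jj}(z_2)$. The method of Bai and
Silverstein \cite{BS}, on which \cite{HLLZ,NY,YZ} are based, applies the
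martingale CLT. Its main computation is that of
$\Tr\E_kG(z_1)\E_kG(z_2)$, where $\E_k$ is the conditional expectation given
$\y_1,\dots,\y_k$. In \cite{BS} this is done by removing a second vector from
the resolvents and deriving an equation for the trace.

We also use the martingale CLT, but avoid this computation. The point is that
$\E_kG(z)$ is close to a resolvent, namely that of the sum of the first $k$
terms of \eqref{M}, taken at a shifted point $\zeta_k(z)$. The trace of the
product is therefore given by the resolvent identity. A single application of
Gronwall's inequality proves this approximation and, at the same time, the law
of large numbers and the concentration of the diagonal entries (Lemma
\ref{l:flow}). Only first order expansions occur, and no truncation, tightness
argument or control of extreme eigenvalues is needed.

Several ideas are borrowed. Adding the terms one at a time and following
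characteristics goes back to Marchenko and Pastur \cite{MP}. The approximate
martingale property of resolvents along characteristics is familiar from
proofs of local laws; see \cite{vSW} and, for recent versions, \cite{HK,MM}.
The formula for $\E_kG$ is a matrix counterpart of Biane's subordination
theorem \cite{Bi}. The use of the logarithm of the perturbation determinant,
and the final Riemann sum for the covariance, are as in \cite{BS}. Smoothing by
the Poisson kernel and extending by a Sobolev bound is due to Shcherbina
\cite{Sh}, who reached $s>3/2$ for independent entries. We use the dyadic form
of that argument, as in \cite{SW}.

Section \ref{s:forms} collects elementary formulas. Lemma \ref{l:var} is proved
in Section \ref{s:var} and Theorem \ref{t:clt} in Section \ref{s:main}.
Section \ref{s:aux} proves the approximation of $\E_kG$ and the variant without
moment conditions.

\section{Quadratic forms and rank one perturbations}\label{s:forms}

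We write $\tr=n^{-1}\Tr$. The Hilbert--Schmidt and trace norms are denoted by
$\|A\|_{\HS}$ and $\|A\|_{\TN}$. Recall that
\[
\|A\|_{\HS}^2\le\|A\|\,\|A\|_{\TN},\qquad \sum_j|A_{jj}|\le\|A\|_{\TN}.
\]
The operators $\D_k=\E_k-\E_{k-1}$, $1\le k\le m$, are mutually orthogonal
projections in $L^2$. They satisfy $\sum_k\D_k\xi=\xi^\circ$, and $\D_k$
annihilates every function of $\{\y_\alpha\}_{\alpha\ne k}$. Put
\[
Q_k(A)=(A\y_k,\y_k)-\tr A .
\]
For non-random $A$ this variable is centered, since $\E\,\y\y^T=n^{-1}I$.

\begin{lemma}
Uniformly over non-random complex symmetric matrices $A$ and $B$,
\begin{equation}\label{QQ}
\begin{split}
n\E\{Q_k(A)Q_k(B)\}={}&a\tr A\tr B+2\tr AB+\frac bn\sum_jA_{jj}B_{jj}\\
&+o(n^{-1})\|A\|_{\HS}\|B\|_{\HS}.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{Q2}
\E|Q_k(A)|^2\le Cn^{-2}\|A\|_{\HS}^2 .
\end{equation}
\end{lemma}

\begin{proof}
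By sign invariance, a fourth order moment of $\y$ vanishes unless its indices
are paired. Hence $\E\{Q_k(A)Q_k(B)\}$ equals
\[
\sum_{i,j}A_{ii}B_{jj}\big(\E\{y_i^2y_j^2\}-n^{-2}\big)
+2\sum_{i\ne j}A_{ij}B_{ij}\E\{y_i^2y_j^2\}.
\]
Insert \eqref{mom} and use $\sum_j|A_{jj}|\le n^{1/2}\|A\|_{\HS}$ to get
\eqref{QQ}. For \eqref{Q2} take $B=\overline A$.
\end{proof}

Next, let $R$ and $\widetilde R$ be the resolvents of real symmetric matrices
$H$ and $H+\tau\y\y^T$ at a non-real point $z$. The resolvent identity gives
\begin{equation}\label{r1}
\big(1+\tau(R\y,\y)\big)(\widetilde R-R)=-\tau R\y\y^TR,\qquad
\|\widetilde R-R\|_{\TN}\le2/|\Im z|,
\end{equation}
where the bound holds because $\widetilde R-R$ has rank at most one. We will
also use
\begin{equation}\label{w}
|\tau/(1+\tau u)|\le1/|\Im u|,\qquad\tau\in\R,\quad u\notin\R .
\end{equation}

Our basic statistic is
\[
\theta(z)=\sum_{l=1}^n\arg(\lambda_l-z),\qquad z\in\C_+=\{\Im z>0\},
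\]
where $\arg$ always denotes the principal value. Let $G^k$ and $\theta^k$ be
the versions of $G$ and $\theta$ with $\tau_k$ replaced by $0$, and set
\[
q_k=(G^k\y_k,\y_k),\qquad g_k=\tr G^k .
\]
For $z\in\C_+$ we have $g_k\in\C_+$ and $q_k\in\C_+\cup\{0\}$, and
\begin{equation}\label{shift}
\theta-\theta^k=\arg(1+\tau_kq_k).
\end{equation}
Indeed, $1+\tau_kq_k$ is the ratio of the two characteristic polynomials, so
\eqref{shift} holds modulo $2\pi$. Both sides are continuous in $\C_+$ and tend
to $0$ as $z\to i\infty$.

Finally, let $P_\eta(\lambda)=\pi^{-1}\eta/(\lambda^2+\eta^2)$. Since
$\partial_\lambda\arg(x-\lambda-i\eta)=-\pi P_\eta(x-\lambda)$, integration by
parts gives
\begin{equation}\label{rep}
\NN_n[P_\eta*\psi]=\frac1\pi\int\psi'(\lambda)\,\theta(\lambda+i\eta)\,d\lambda,
\qquad\psi\in C_c^\infty(\R).
\end{equation}

\section{Proof of Lemma \ref{l:var}}\label{s:var}

Let $z=\lambda+i\eta\in\C_+$. The arguments of $1+\tau_kq_k$ and $1+\tau_kg_k$
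lie both in $[0,\pi)$ or both in $(-\pi,0]$. As $\D_k$ annihilates $\theta^k$
and functions of $g_k$, formula \eqref{shift} yields
\begin{equation}\label{ES}
\Var\,\theta(z)=\sum_k\E|\D_k\theta|^2
\le\sum_k\E\Big|\arg\frac{1+\tau_kq_k}{1+\tau_kg_k}\Big|^2 .
\end{equation}
Apply the inequality $|\arg u|\le\pi|u-1|$, and then \eqref{Q2} conditionally
on $G^k$. Since $\|G^k\|_{\HS}^2=n\Im g_k/\eta$, we get
\[
\Var\,\theta(z)\le\frac C{n\eta}\sum_k\E h_k(z),\qquad
h_k=\frac{\tau_k^2\,\Im g_k}{|1+\tau_kg_k|^2}=\Im\frac{-\tau_k}{1+\tau_kg_k}.
\]
The function $h_k$ is non-negative and harmonic in $\C_+$. It therefore
dominates the Poisson integral of its values on a horizontal line:
\begin{equation}\label{Poi}
\int\frac{r^2}{r^2+\lambda^2}\,h_k(\lambda+i\eta)\,d\lambda
\le\pi r\,h_k(i\eta+ir),\qquad r>0 .
\end{equation}
As $r\to\infty$ we have $rg_k(i\eta+ir)\to i$, so the right side tends to
$\pi\tau_k^2$. By \eqref{m2},
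\begin{equation}\label{int}
\int\Var\,\theta(\lambda+i\eta)\,d\lambda\le C/\eta .
\end{equation}
Together with \eqref{rep} and the Schwarz inequality, this gives
\begin{equation}\label{smooth}
\Var\,\NN_n[P_\eta*\psi]\le C\eta^{-1}\|\psi'\|_{L^2}^2 .
\end{equation}
The bound extends from $C_c^\infty$ to $H_1$, since convergence in $H_1$
implies uniform convergence.

Take an even smooth dyadic partition of unity $\sum_{j\ge0}\chi_j=1$, with
$\chi_0$ supported in $|p|\le2$ and $\chi_j$ in $2^{j-1}\le|p|\le2^{j+1}$ for
$j\ge1$. Define $\psi_j$ by
\[
\widehat\psi_j(p)=e^{2^{-j}|p|}\chi_j(p)\widehat\varphi(p).
\]
Then $\|\psi_j'\|_{L^2}\le C2^{j(1-s)}\|\varphi\|_s$. Moreover
$\varphi=\sum_jP_{2^{-j}}*\psi_j$ uniformly, because
$\widehat P_\eta(p)=e^{-\eta|p|}$ and $\widehat\varphi\in L^1$. By
\eqref{smooth} and the triangle inequality,
\[
\big(\Var\,\NN_n[\varphi]\big)^{1/2}
\le C\|\varphi\|_s\sum_{j\ge0}2^{j(3/2-s)},
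\]
and the series converges for $s>3/2$.\qed

\section{Proof of Theorem \ref{t:clt}}\label{s:main}

Let $z$ range over a compact subset of $\C\setminus\R$. Constants may depend on
this set. Estimates involving a single point $z$ are uniform in $z$ and $k$.
With $f=f(z)$, define
\begin{equation}\label{flow}
w_\alpha=\frac{\tau_\alpha}{1+\tau_\alpha f},\qquad
\zeta_k=z-\frac1n\sum_{\alpha>k}w_\alpha,\qquad
R_k=\Big(\sum_{\alpha\le k}\tau_\alpha\y_\alpha\y_\alpha^T-\zeta_k\Big)^{-1}
\end{equation}
for $0\le k\le m$. By \eqref{w}, $|w_\alpha|\le C$. Since
$\Im w_\alpha=-|w_\alpha|^2\Im f$, we have $|\Im\zeta_k|\ge|\Im z|$, and so
$\|R_k\|\le C$. At the endpoints, $R_m=G$ and $R_0=-\zeta_0^{-1}I$. By
\eqref{reg} and \eqref{MPE},
\begin{equation}\label{z0}
\zeta_0=-1/f+o(1).
\end{equation}
This is uniform in $z$ because the functions $\zeta_0$ are analytic and locally
uniformly bounded. Lemma \ref{l:flow} below shows that
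\begin{equation}\label{key}
\frac1n\sum_j\E|(R_k)_{jj}-f|=o(1),\qquad
\E\|\E_kG-R_k\|_{\TN}=o(n).
\end{equation}
We work with the martingale differences
\[
X_k(z)=w_k\,Q_k(R_{k-1}).
\]
They satisfy $X_k(\bar z)=\overline{X_k(z)}$ and, by \eqref{Q4},
$\E_{k-1}|X_k|^4\le Cn^{-2}$.

\medskip\noindent\emph{Step 1. Linearization.} We show that for $z\in\C_+$
\begin{equation}\label{lin}
\E\Big|\theta^\circ(z)-\sum_k\Im X_k(z)\Big|^2=o(1).
\end{equation}
Put $u=\E\tr G$, so that $u=f+o(1)$ by \eqref{key}. We have
\[
q_k-u=Q_k(G^k)+\tr(G^k-G)+(\tr G)^\circ .
\]
The middle term is $O(n^{-1})$ by \eqref{r1}. The last one is the sum of the
$m$ martingale differences $\D_\alpha\tr(G-G^\alpha)$, each bounded by $C/n$.
Its fourth moment is thus $O(n^{-2})$ by Azuma's inequality. With \eqref{Q4}
for the first term, we obtain
\begin{equation}\label{q4}
\E|q_k-u|^4\le Cn^{-2}.
\end{equation}
Furthermore, with $C$ independent of $\tau_k$,
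\[
\Big|\arg(1+\tau_kq_k)-\arg(1+\tau_ku)
-\Im\frac{\tau_k(q_k-u)}{1+\tau_ku}\Big|\le C|q_k-u|^2 .
\]
For $|q_k-u|\le\Im u/2$ this is Taylor's formula for the logarithm, combined
with \eqref{w}. Otherwise it holds because the left side is at most
$2\pi+|q_k-u|/\Im u$. By \eqref{w} again, $\tau_k/(1+\tau_ku)=w_k+o(1)$. Hence
\eqref{shift} and \eqref{q4} give
\[
\E\big|\D_k\theta-\Im(w_k\D_kq_k)\big|^2=o(n^{-1}).
\]
Now $\D_kq_k=Q_k(\E_{k-1}G^k)$. The matrix $A=\E_{k-1}G^k-R_{k-1}$ is bounded
and independent of $\y_k$, and $\E\|A\|_{\TN}=o(n)$ by \eqref{r1} and
\eqref{key}. So \eqref{Q2} yields $\E|Q_k(A)|^2=o(n^{-1})$, and therefore
\[
\E|\D_k\theta-\Im X_k|^2=o(n^{-1}).
\]
These $m$ errors are martingale differences, hence orthogonal, and \eqref{lin}
follows.

\medskip\noindent\emph{Step 2. The covariance.} For non-real $z_1,z_2$ write
$f_{1,2}=f(z_{1,2})$ and
\[
t_k=\frac{f_1f_2}n\sum_{\alpha\le k}w_\alpha(z_1)w_\alpha(z_2),\qquad
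t=\lim_{n\to\infty}t_m
=c\int\frac{\tau^2f_1f_2\,\sigma(d\tau)}{(1+\tau f_1)(1+\tau f_2)}.
\]
Fix $z_1\ne z_2$, and let $\Delta$ denote the difference of the values at these
points. From $\Delta w_\alpha=-w_\alpha(z_1)w_\alpha(z_2)\Delta f$ and
\eqref{z0} we get
\begin{equation}\label{dz}
\Delta\zeta_k=\frac{\Delta f}{f_1f_2}(1-t_k)+o(1),\qquad
\Delta z=\frac{\Delta f}{f_1f_2}(1-t).
\end{equation}
The second identity is the limit of the first for $k=m$. It shows that
$\Delta f\ne0$. Applied to a pair $(z,\bar z)$, it also shows that
$t(z,\bar z)=1-|f|^2\Im z/\Im f<1$. By the Schwarz inequality,
\[
|t_k(z_1,z_2)|^2\le t_m(z_1,\bar z_1)\,t_m(z_2,\bar z_2).
\]
Thus $|t|<1$ everywhere, and $\max_k|t_k|$ stays below a constant less than $1$
for large $n$.

In the next two displays $o(1)$ is meant in $L^1$, uniformly in $k$. The
resolvent identity, \eqref{key} and \eqref{dz} give
\[
\tr R_k(z_1)R_k(z_2)=\frac{\Delta\tr R_k}{\Delta\zeta_k}
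=\frac{f_1f_2}{1-t_k}+o(1).
\]
Substituting this and \eqref{key} into \eqref{QQ}, we find
\[
\E_{k-1}\{X_k(z_1)X_k(z_2)\}
=(t_k-t_{k-1})\Big(a+b+\frac2{1-t_{k-1}}\Big)+\frac{o(1)}n .
\]
Since $|t_k-t_{k-1}|\le C/n$, the sum over $k$ is a Riemann sum for an integral
from $0$ to $t$ within the unit disc. Hence, in $L^1$,
\begin{equation}\label{K}
\sum_k\E_{k-1}\{X_k(z_1)X_k(z_2)\}\to K(z_1,z_2):=(a+b)t-2\log(1-t).
\end{equation}
The function $K$ is analytic on $(\C\setminus\R)^2$. By \eqref{dz},
$1-t=f_1f_2\Delta z/\Delta f$, so that $\partial_{z_1}\partial_{z_2}K$ is the
kernel $\mathcal C$ of \eqref{C}. For $z_1,z_2\in\C_+$ put
\[
\kappa(z_1,z_2)=\tfrac12\Re\big[K(z_1,\overline{z_2})-K(z_1,z_2)\big].
\]
As $2\,\Im v\,\Im v'=\Re(v\overline{v'}-vv')$, relations \eqref{K} and
\eqref{lin} show that for $z_1\ne z_2$
\begin{equation}\label{kappa}
\sum_k\E_{k-1}\{\Im X_k(z_1)\Im X_k(z_2)\}\xrightarrow{L^1}\kappa,\qquad
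\E\{\theta^\circ(z_1)\theta^\circ(z_2)\}\to\kappa .
\end{equation}

\medskip\noindent\emph{Step 3. Smooth test functions.} We use the martingale
CLT in the following form \cite[Theorem 35.12]{Bil}. Suppose that for each $n$
the $Y_k$ are real martingale differences, that $\sum_k\E Y_k^4\to0$, and that
$\sum_k\E_{k-1}Y_k^2$ tends in $L^1$ to a constant $v\ge0$. Then $\sum_kY_k$
converges in distribution to a centered Gaussian variable with variance $v$.

Fix $\eta>0$ and a real $\psi\in C_c^\infty$, and take
\[
Y_k=\frac1\pi\int\psi'(\lambda)\,\Im X_k(\lambda+i\eta)\,d\lambda .
\]
Then $\sum_k\E Y_k^4=O(n^{-1})$. By \eqref{kappa} and dominated convergence (the
diagonal is a null set), we have in $L^1$
\[
\sum_k\E_{k-1}Y_k^2\to\frac1{\pi^2}\iint
\kappa(\lambda_1+i\eta,\lambda_2+i\eta)\,
\psi'(\lambda_1)\psi'(\lambda_2)\,d\lambda_1d\lambda_2 .
\]
Integration by parts turns the right side into $V_\eta[\psi]$. By \eqref{rep}
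and \eqref{lin}, $\NN_n^\circ[P_\eta*\psi]-\sum_kY_k\to0$ in $L^2$. Consequently,
for $\varphi=P_\eta*\psi$ and all $x\in\R$,
\begin{equation}\label{lim}
\Var\,\NN_n[\varphi]\to V[\varphi],\qquad
\E e^{ix\NN_n^\circ[\varphi]}\to e^{-x^2V[\varphi]/2},
\end{equation}
where
\begin{equation}\label{VV}
V[P_\eta*\psi]=V_\eta[\psi].
\end{equation}

\medskip\noindent\emph{Step 4. General test functions.} The functions
$P_\eta*\psi$ of Step 3 are dense in $H_s$. By Lemma \ref{l:var}, both
$(\Var\,\NN_n[\varphi])^{1/2}$ and $\E e^{ix\NN_n^\circ[\varphi]}$ are Lipschitz
in $\varphi\in H_s$, uniformly in $n$. Hence \eqref{lim} holds on all of $H_s$,
with a continuous functional $V$. This is the CLT, and it remains to identify
$V$.

By \eqref{kappa}, \eqref{int}, the Schwarz inequality and Fatou's lemma,
\[
\iint\kappa(\lambda_1+i\eta_1,\lambda_2+i\eta_2)^2\,d\lambda_1d\lambda_2
\le\frac C{\eta_1\eta_2}.
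\]
The function $\kappa$ is harmonic in each variable. So, for
$\Im z_1=\Im z_2=\eta$, the quantity
$|\partial_{\lambda_1}\partial_{\lambda_2}\kappa(z_1,z_2)|^2$ is at most $C_\eta$
times the integral of $\kappa^2$ over the product of the discs of radius
$\eta/2$ about $z_1$ and $z_2$. It follows that the kernel in \eqref{V} belongs
to $L^2(\R^2)$. Thus $V_\eta$ is well defined and continuous on $H_s$, and
\eqref{VV} extends to all $\psi\in H_s$. Since $P_\eta*\varphi\to\varphi$ in
$H_s$, we conclude that $V_\eta[\varphi]=V[P_\eta*\varphi]\to V[\varphi]$ as
$\eta\downarrow0$.\qed

\section{Auxiliary results}\label{s:aux}

\begin{lemma}\label{l:flow}
Let $\y$ be very good and assume \eqref{reg}. Then the matrices $R_k$ of
\eqref{flow} satisfy \eqref{key}, uniformly in $0\le k\le m$ and in $z$ from a
compact subset of $\C\setminus\R$.
\end{lemma}

\begin{proof}
We pass from $R=R_{k-1}$ to $R_k$ by first adding the $k$th term and then moving
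the spectral parameter. Let
\[
\widetilde R=\Big(\sum_{\alpha\le k}\tau_\alpha\y_\alpha\y_\alpha^T
-\zeta_{k-1}\Big)^{-1},\qquad q=(R\y_k,\y_k).
\]
Dividing \eqref{r1} by $1+\tau_kf$, and using $\zeta_k-\zeta_{k-1}=w_k/n$, we get
\[
\widetilde R-R=-w_kR\y_k\y_k^TR-w_k(q-f)(\widetilde R-R),\qquad
R_k-\widetilde R=\frac{w_k}nR_k\widetilde R .
\]
Both differences have trace norm at most $C$, the first by \eqref{r1}. In
particular $\|R_k\widetilde R-R^2\|_{\TN}\le C$. Adding the two identities gives
$R_k-R_{k-1}=U_k+F_k$, where
\[
U_k=-w_kR\big(\y_k\y_k^T-n^{-1}I\big)R,\qquad
\|F_k\|_{\TN}\le C\big(|q-f|+n^{-1}\big).
\]

The $U_k$ are martingale differences. If $\mathbf v$ is the $j$th column of $R$,
then $(U_k)_{jj}=-w_kQ_k(\mathbf v\mathbf v^T)$, and \eqref{Q2} gives
$\E|(U_k)_{jj}|^2\le Cn^{-2}$. By orthogonality,
\[
\E\Big|\sum_{l\le k}(U_l)_{jj}\Big|\le Cn^{-1/2}.
\]
Put $\delta_k=n^{-1}\sum_j\E|(R_k)_{jj}-f|$. Since $q-f=Q_k(R)+(\tr R-f)$, we have
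by \eqref{Q2}
\[
\E\|F_k\|_{\TN}\le C(\delta_{k-1}+n^{-1/2}).
\]
Summing the increments, we arrive at
\[
\delta_k\le\delta_0+Cn^{-1/2}+\frac Cn\sum_{l<k}\delta_l .
\]
Here $\delta_0=o(1)$ by \eqref{z0}. Gronwall's inequality yields
$\delta_k\le(\delta_0+Cn^{-1/2})e^{Cm/n}=o(1)$, which is the first assertion. It
follows that $\max_l\E\|F_l\|_{\TN}=o(1)$. This proves the second assertion,
because $\E_kG-R_k=\sum_{l>k}\E_kF_l$.
\end{proof}

The proof of Theorem \ref{t:clt} is now complete. Condition \eqref{m2} entered
it only through \eqref{int}, and this leads to the following complement.

\begin{proposition}\label{p:free}
Theorem \ref{t:clt} holds without \eqref{m2}, and without any moment condition on
$\sigma$, if $\varphi$ and $\lambda\varphi(\lambda)$ both belong to $H_s$,
$s>3/2$.
\end{proposition}

\begin{proof}
Lemma \ref{l:flow} and Steps 1--3 do not use \eqref{m2}. The event
\[
\Omega_k=\{\Im g_k(2i)\ge\Im f(2i)/2\}
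\]
does not involve $\y_k$. Since $g_k$ is the average of $q_k$ over $\y_k$, its
complement has probability $O(n^{-2})$ by \eqref{q4}. On the complement we bound
the argument in \eqref{ES} by $\pi$. On $\Omega_k$ we have $h_k(2i)\le C$ by
\eqref{w}, and we apply \eqref{Poi} with $r=2-\eta$. In place of \eqref{int} this
gives
\[
\int\frac{\Var\,\theta(\lambda+i\eta)}{1+\lambda^2}\,d\lambda\le\frac C\eta,
\qquad0<\eta\le1 .
\]
Hence \eqref{smooth} holds for $\eta\le1$ with $\|\psi'\|_{L^2}^2$ replaced by
$\int(1+\lambda^2)\psi'(\lambda)^2d\lambda$. Put
$\|\varphi\|_*=\|\varphi\|_s+\|\lambda\varphi\|_s$. For the functions $\psi_j$ of
Section \ref{s:var}, Plancherel's formula gives
\[
\int(1+\lambda^2)\psi_j'(\lambda)^2d\lambda
=\frac1{2\pi}\int\big(|p\widehat\psi_j|^2+|(p\widehat\psi_j)'|^2\big)dp
\le C4^{j(1-s)}\|\varphi\|_*^2 .
\]
Summing over $j$ as before, we get $\Var\,\NN_n[\varphi]\le C\|\varphi\|_*^2$.

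For the norm $\|\cdot\|_*$, the set $C_c^\infty$ is dense. Convolution with
$P_\eta$ is bounded and tends strongly to the identity, since the multiplier
$e^{-\eta|p|}$ is bounded by $1$ and its derivative by $\eta$. So Step 4 applies
with this norm. For small $\eta$ the kernel in \eqref{V} is now square integrable
with the weight $(1+\lambda_1^2)^{-1}(1+\lambda_2^2)^{-1}$, which makes $V_\eta$
continuous with respect to $\|\cdot\|_*$.
\end{proof}

\end{document}
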